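# Critical KMS states of higher-rank graphs from a randomly truncated path

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Kang and Raeburn realised a critical KMS state on the Toeplitz algebra of a finite $k$-graph by integrating vector states over a space of semi-infinite paths. We give a short, self-contained proof of their theorem. Their measure is the law of a single random path: run a finite Markov chain along the diagonal, then cut the resulting infinite path at independent geometric lengths in the non-critical directions. The formulas for the measure follow from independence, and the KMS condition follows from one use of unique factorisation.

## 1. Introduction

### Previous results

The theorem proved here is Theorem 5.1 of an Huef, Kang and Raeburn [1]. It builds on work of an Huef, Laca, Raeburn and Sims [2, 3, 4].

The proof in [1] constructs a separate measure on each of infinitely many strata of the semi-infinite path space. It identifies each stratum topologically with an inverse limit, checks a consistency condition, applies an extension theorem, and sums over the strata. The KMS property is then quoted from [3].

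Christensen [5] later classified the KMS states for all finite $k$-graphs and all one-parameter subgroups of the gauge action. His construction of the measures [5, Proposition 4.3] also proceeds stratum by stratum, inside a groupoid model. Afsar, Larsen and Neshveyev [6] and Kakariadis [7] obtained classifications for product systems, and [6] includes a short perturbation proof of existence over $\mathbb N^k$. These general results produce the state, but to recover the theorem one must still supply the measures, the representation and the integral formula.

### What is new

The new point is that all the measures of [1] come from one product measure. Their sum is the law of
$$X=Y|_N,$$
the truncation of a Markov infinite path $Y$ at an independent random degree $N$. The path $Y$ does not depend on the dynamics, and the coordinates of $N$ are independent and either geometric or infinite. To my knowledge this description has not appeared before. We also shorten the operator-algebraic steps:

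| Task | Proof in [1] | Proof here |
|---|---|---|
| Construct the measures | An inverse limit for each stratum (3.2, 3.3, 5.2) | One finite Markov chain, truncated |
| Sum over the strata | Refinement of cylinders and summation of series | Independence of $Y$ and $N$ |
| Construct the representation | Three-case computation of matrix coefficients (3.5) | One identity between cylinder sets |
| Justify the integral | Compactness (3.1, 5.3) and a convergence estimate | A bounded Borel function and a probability measure |
| Verify the KMS condition | [3, Proposition 3.1], which matches two sums over minimal common extensions | One factorisation, with no sums |
| Pass to the quotient | Proposition 4.2, using [3, Proposition 4.1] and [2, Lemma 2.2] | Gauge invariance of the ideal |

The whole proof is Section 3. Beyond the definitions and elementary measure theory and $C^*$-algebra theory, it uses only the Perron–Frobenius theorem and the existence of finite-state Markov chains. It uses no result of [1]–[7].

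Several ingredients are known. The transition rule for $Y$ is Parry's [9], and the law of $Y$ is the Perron–Frobenius measure of [4, Proposition 8.1]; see [8] for its description on a Bratteli diagram. Geometric killing is a standard device in probability. Checking the KMS condition only on generators is also standard; see [6, §1.2]. The uniqueness argument in Step 5 is that of [1, 3], written out in full.

## 2. Definitions and statement

**Graphs.** A $k$-graph [10] is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ having *unique factorisation*: if $d(\lambda)=m+n$, then $\lambda=\sigma\tau$ for unique $\sigma,\tau$ of degrees $m,n$. We call $\sigma$ an *initial segment* of $\lambda$. Write $\Lambda^n=d^{-1}(n)$, write $s(\lambda)$ for the source of $\lambda$, and write $v\Lambda^n$ for the elements of $\Lambda^n$ with range $v\in\Lambda^0$. Put
$$\Lambda^{\min}(\sigma,\tau)=\{(\eta,\zeta):\sigma\eta=\tau\zeta,\ d(\sigma\eta)=d(\sigma)\vee d(\tau)\}.$$

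Throughout, $\Lambda$ is finite with no sources: each $\Lambda^n$ is finite and each $v\Lambda^n$ is nonempty. It is also *coordinatewise irreducible*: each vertex matrix $A_i(v,v')=|v\Lambda^{e_i}v'|$ is irreducible. By unique factorisation the $A_i$ commute, and $\prod_iA_i^{n_i}$ counts the elements of degree $n$.

Let $\rho_i>0$ be the spectral radius of $A_i$. The Perron–Frobenius theorem [13, Theorems 1.5 and 1.6] says that the $\rho_i$-eigenspace of $A_i$ is spanned by a strictly positive vector, and that no other eigenvalue has a strictly positive eigenvector. Commuting matrices preserve each other's eigenspaces. Hence there is one strictly positive $\kappa$ with $\sum_v\kappa_v=1$ and $A_i\kappa=\rho_i\kappa$ for all $i$. In multi-index notation,
$$\sum_{\eta\in v\Lambda^n}\kappa_{s(\eta)}=\rho^n\kappa_v. \tag{1}$$

**Paths.** A *path* $x$ of degree $d(x)\in(\mathbb N\cup\{\infty\})^k$ is a family of elements $x(0,p)\in\Lambda^p$, indexed by the $p\in\mathbb N^k$ with $p\le d(x)$, such that $x(0,p)$ is an initial segment of $x(0,p')$ whenever $p\le p'$. By unique factorisation, this is equivalent to the definition by functors in [1]. For $n\le d(x)$, the *truncation* $x|_n$ keeps the $x(0,p)$ with $p\le n$.

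Let $W$ be the set of all paths, and define the cylinders
$$Z(\lambda)=\{x\in W: d(x)\ge d(\lambda),\ x(0,d(\lambda))=\lambda\}.$$
The usual topology on $W$ [11] has the countable basis of sets $Z(\lambda)\setminus\bigcup_{\eta\in G}Z(\lambda\eta)$ with $G$ finite. We use only the consequence that the cylinders generate the Borel $\sigma$-algebra. The degree is a Borel function, since $\{x:d(x)\ge p\}=\bigcup_{\lambda\in\Lambda^p}Z(\lambda)$.

For $x\in Z(s(\lambda))$, let $\lambda x$ be the path of degree $d(\lambda)+d(x)$ with initial segments $\lambda\,x(0,p)$. By unique factorisation, $x\mapsto\lambda x$ is a bijection $Z(s(\lambda))\to Z(\lambda)$, and $\sigma(\tau x)=(\sigma\tau)x$. A path lies in both $Z(\sigma)$ and $Z(\tau)$ exactly when it has an initial segment of degree $d(\sigma)\vee d(\tau)$ extending both. Thus
$$Z(\sigma)\cap Z(\tau)=\bigsqcup_{(\eta,\zeta)\in\Lambda^{\min}(\sigma,\tau)}Z(\sigma\eta). \tag{2}$$

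For a partition $\{1,\dots,k\}=J\sqcup K$, write $\mathbb N^k=\mathbb N^J\times\mathbb N^K$. For $m\in\mathbb N^J$, let $\Lambda^{m,\infty_K}$ be the set of paths of degree $(m,\infty_K)$. The *semi-infinite path space* is
$$\partial^K\Lambda=\bigsqcup_{m\in\mathbb N^J}\Lambda^{m,\infty_K}.$$

**The Toeplitz algebra.** $\mathcal TC^*(\Lambda)$ is the universal $C^*$-algebra generated by partial isometries $t_\lambda$, $\lambda\in\Lambda$, subject to:

- (T1) the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- (T2) $t_\sigma t_\tau=t_{\sigma\tau}$ whenever $\sigma\tau$ is defined;
- (T3) $t_\lambda^*t_\lambda=t_{s(\lambda)}$;
- (T4) $t_v\ge\sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^*$;
- (T5) $t_\sigma^*t_\tau=\sum_{(\eta,\zeta)\in\Lambda^{\min}(\sigma,\tau)}t_\eta t_\zeta^*$.

These relations show that $t_\sigma t_\tau=0$ when $\sigma\tau$ is undefined, that $\sum_vt_v=1$, and that $\mathcal A=\operatorname{span}\{t_\sigma t_\tau^*\}$ is a dense $*$-subalgebra. A special case of (T5) is
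$$t_\sigma^*t_\tau=\delta_{\sigma,\tau}\,t_{s(\sigma)}\qquad\text{when }d(\sigma)=d(\tau). \tag{3}$$

The gauge action of $\mathbb T^k$ is given by $\gamma_z(t_\lambda)=z^{d(\lambda)}t_\lambda$. The average $\Phi(a)=\int_{\mathbb T^k}\gamma_z(a)\,dz$ is a positive unital contraction. It fixes $t_\sigma t_\tau^*$ if $d(\sigma)=d(\tau)$ and annihilates it otherwise.

For $r\in(0,\infty)^k$, let $\alpha^r_t=\gamma_{e^{\mathrm itr}}$. The KMS condition may be stated on any dense invariant $*$-subalgebra of analytic elements [12, §5.3.1]. So a state $\psi$ is a KMS$_1$ state for $\alpha^r$ exactly when
$$\psi(t_\sigma t_\tau^*\,b)=e^{-r\cdot(d(\sigma)-d(\tau))}\,\psi(b\,t_\sigma t_\tau^*)\qquad(\sigma,\tau\in\Lambda,\ b\in\mathcal A). \tag{4}$$

**Theorem** ([1, Theorem 5.1]). *Let $\Lambda$ be a finite coordinatewise irreducible $k$-graph with no sources, and let $J\sqcup K$ be a nontrivial partition of $\{1,\dots,k\}$. Suppose $r\in(0,\infty)^k$ satisfies $r_j>\ln\rho_j$ for $j\in J$ and $r_i=\ln\rho_i$ for $i\in K$. Put*
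$$C_J=\prod_{j\in J}(1-e^{-r_j}\rho_j),\qquad w(\lambda)=e^{-r\cdot d(\lambda)}\kappa_{s(\lambda)},\qquad \Delta_{v,i}=t_v-\sum_{\lambda\in v\Lambda^{e_i}}t_\lambda t_\lambda^*.$$

**(a)** *For each $m\in\mathbb N^J$ there is a Borel measure $\nu^m$ on $\Lambda^{m,\infty_K}$ such that, for all $n\in\mathbb N^K$ and $\lambda\in\Lambda^{(m,n)}$,*
$$\nu^m(Z(\lambda)\cap\Lambda^{m,\infty_K})=C_J\,w(\lambda).$$

**(b)** *For $\lambda\in\Lambda^{(m,n)}$,*
$$\sum_{l\in\mathbb N^J}\nu^l(Z(\lambda)\cap\Lambda^{l,\infty_K})=\sum_{l\ge m}\nu^l(Z(\lambda)\cap\Lambda^{l,\infty_K})=w(\lambda).$$

**(c)** *Let $\{\xi_x\}$ be the standard basis of $\ell^2(\partial^K\Lambda)$. There is a representation $\pi^K$ of $\mathcal TC^*(\Lambda)$ with $\pi^K(t_\lambda)\xi_x=\xi_{\lambda x}$ for $x\in Z(s(\lambda))$ and $\pi^K(t_\lambda)\xi_x=0$ otherwise. The formula*
$$\phi(a)=\sum_{m\in\mathbb N^J}\int_{\Lambda^{m,\infty_K}}\big\langle\pi^K(\Phi(a))\xi_x,\xi_x\big\rangle\,d\nu^m(x) \tag{5}$$
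*defines a KMS$_1$ state for $\alpha^r$, and*
$$\phi(t_\sigma t_\tau^*)=\delta_{\sigma,\tau}\,w(\sigma). \tag{6}$$
*The state $\phi$ factors through the quotient by the ideal $I$ generated by $\{\Delta_{v,i}:v\in\Lambda^0,\ i\in K\}$. Moreover $\phi(\Delta_{v,j})\ne0$ for all $v\in\Lambda^0$ and $j\in J$.*

**(d)** *If the coordinates of $r$ are rationally independent, then $\phi$ is the only KMS$_1$ state for $\alpha^r$.*

## 3. Proof

Put $q_i=e^{-r_i}\rho_i$. Then $q_i=1$ for $i\in K$, and $0<q_j<1$ for $j\in J$.

### Step 1. The random path: parts (a) and (b)

Let $\mathbf 1=(1,\dots,1)$. Choose a starting vertex with distribution $\kappa$. From the current vertex $v$, choose $\eta\in v\Lambda^{\mathbf 1}$ with probability $\rho^{-\mathbf 1}\kappa_{s(\eta)}/\kappa_v$, move to $s(\eta)$, and repeat. These probabilities sum to $1$ by (1), so the successive choices $\eta_1,\eta_2,\dots$ form a finite-state Markov chain. Let $Y$ be the path of degree $(\infty,\dots,\infty)$ with initial segments $\eta_1\cdots\eta_l$. Then
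$$\mathbb P(Y\in Z(\lambda))=\rho^{-d(\lambda)}\kappa_{s(\lambda)}. \tag{7}$$
Indeed, when $d(\lambda)=l\mathbf 1$, the product of the probabilities telescopes to this value. For general $\lambda$, choose $l$ with $l\mathbf 1\ge d(\lambda)$ and sum over the extensions $\lambda\eta$ of degree $l\mathbf 1$. By (1), the sum is $\rho^{-l\mathbf 1}\rho^{\,l\mathbf 1-d(\lambda)}\kappa_{s(\lambda)}$.

Put $N_i=\infty$ for $i\in K$. Let $N_j$, $j\in J$, be geometric random variables with $\mathbb P(N_j=l)=(1-q_j)q_j^l$ for $l\in\mathbb N$, independent of each other and of $Y$. Since $q_i=1$ on $K$, every $p\in\mathbb N^k$ satisfies
$$\mathbb P(N\ge p)=q^p,\qquad \mathbb P(N_J=p_J)=C_J\,q^p.$$

Set $X=Y|_N\in\partial^K\Lambda$. Then
$$\{X\in Z(\lambda)\}=\{N\ge d(\lambda)\}\cap\{Y\in Z(\lambda)\}.$$
So $X$ is measurable, and by independence its law $\mu$ satisfies
$$\mu(Z(\lambda))=q^{d(\lambda)}\rho^{-d(\lambda)}\kappa_{s(\lambda)}=w(\lambda). \tag{8}$$

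Let $\nu^m$ be the restriction of $\mu$ to $\Lambda^{m,\infty_K}$. If $d(\lambda)=(m,n)$, independence again gives
$$\nu^m(Z(\lambda)\cap\Lambda^{m,\infty_K})=\mathbb P(N_J=m)\,\mathbb P(Y\in Z(\lambda))=C_J\,w(\lambda).$$
This is (a). Part (b) is (8), because $\mu=\sum_l\nu^l$ and $Z(\lambda)$ is disjoint from $\Lambda^{l,\infty_K}$ unless $l\ge m$.

### Step 2. The representation

The bijection $x\mapsto\lambda x$ and its inverse preserve $\partial^K\Lambda$. So the formula in (c) defines a partial isometry $T_\lambda$, whose initial and final projections are multiplication by $1_{Z(s(\lambda))}$ and $1_{Z(\lambda)}$. Relations (T1)–(T3) are immediate. Relation (T4) holds because the $Z(\lambda)$ with $\lambda\in v\Lambda^n$ are disjoint subsets of $Z(v)$. By (2), with sums over $\Lambda^{\min}(\sigma,\tau)$,
$$T_\sigma T_\sigma^*\,T_\tau T_\tau^*=\sum T_{\sigma\eta}T_{\tau\zeta}^*=T_\sigma\Big(\sum T_\eta T_\zeta^*\Big)T_\tau^*.$$
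Multiplying on the left by $T_\sigma^*$ and on the right by $T_\tau$ gives (T5). Hence $t_\lambda\mapsto T_\lambda$ defines a unital representation $\pi^K$.

For $i\in K$, every $x\in\partial^K\Lambda$ has an initial segment of degree $e_i$. Thus $\pi^K(\Delta_{v,i})=0$, and so $\pi^K(I)=0$.

### Step 3. The state

For $x\in\partial^K\Lambda$, put $f_a(x)=\langle\pi^K(\Phi(a))\xi_x,\xi_x\rangle$. For each $x$, the map $a\mapsto f_a(x)$ is a state, so $|f_a|\le\|a\|$. Moreover
$$f_{t_\sigma t_\tau^*}=\delta_{\sigma,\tau}\,1_{Z(\sigma)}. \tag{9}$$
Indeed, if $d(\sigma)\neq d(\tau)$, then $\Phi(t_\sigma t_\tau^*)=0$. If the degrees agree, the value at $x$ is $\langle T_\tau^*\xi_x,T_\sigma^*\xi_x\rangle$, and $Z(\sigma)$ and $Z(\tau)$ are disjoint unless $\sigma=\tau$.

By (9) and the density of $\mathcal A$, every $f_a$ is a uniform limit of Borel simple functions. Therefore $\phi(a)=\int f_a\,d\mu$ defines a state. Splitting the integral over the sets $\Lambda^{m,\infty_K}$ gives (5), and (8) and (9) give (6).

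The generators of $I$ are fixed by $\gamma$, so $\Phi(I)\subseteq I\subseteq\ker\pi^K$. Hence $\phi(I)=0$. For $j\in J$, equations (6) and (1) give
$$\phi(\Delta_{v,j})=(1-q_j)\kappa_v>0.$$

### Step 4. The KMS condition

It suffices to prove
$$\phi(t_\lambda b)=e^{-r\cdot d(\lambda)}\phi(b\,t_\lambda)\qquad(\lambda\in\Lambda,\ b\in\mathcal A). \tag{10}$$
Indeed, taking adjoints in (10) gives $\phi(t_\lambda^*b)=e^{r\cdot d(\lambda)}\phi(b\,t_\lambda^*)$, and applying the two identities in succession gives (4).

By linearity, take $b=t_\sigma t_\tau^*$. Since $\phi=\phi\circ\Phi$, both sides of (10) vanish unless $d(\tau)=d(\lambda)+d(\sigma)$. In that case, factor $\tau=\lambda'\sigma'$ with $d(\lambda')=d(\lambda)$ and $d(\sigma')=d(\sigma)$. By (3),
$$b\,t_\lambda=t_\sigma t_{\sigma'}^*t_{\lambda'}^*t_\lambda=\delta_{\lambda,\lambda'}\,t_\sigma t_{\sigma'}^*.$$
By (6), both sides of (10) now vanish unless $(\lambda',\sigma')=(\lambda,\sigma)$. In that case (10) reads $w(\lambda\sigma)=e^{-r\cdot d(\lambda)}w(\sigma)$, which holds by the definition of $w$. This completes (c).

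### Step 5. Uniqueness

Let $\psi$ be a KMS$_1$ state, and put $u_v=\psi(t_v)$. Two applications of (4) give
$$\psi(t_\sigma t_\tau^*)=e^{-r\cdot d(\sigma)}\psi(t_\tau^*t_\sigma)=e^{-r\cdot(d(\sigma)-d(\tau))}\psi(t_\sigma t_\tau^*). \tag{11}$$
When $d(\sigma)=d(\tau)$, the first equality and (3) give $\psi(t_\sigma t_\tau^*)=\delta_{\sigma,\tau}e^{-r\cdot d(\sigma)}u_{s(\sigma)}$.

Fix $i\in K$. Applying $\psi$ to (T4) with $n=e_i$ gives $A_iu\le\rho_iu$. Let $c=\min_vu_v/\kappa_v$ and $h=u-c\kappa$. Then $h\ge0$, $A_ih\le\rho_ih$, and $h_v=0$ for some $v$. For all $l\in\mathbb N$ and $v'\in\Lambda^0$,
$$A_i^l(v,v')\,h_{v'}\le(A_i^lh)_v\le\rho_i^lh_v=0.$$
Irreducibility gives $h=0$. Since $u$ and $\kappa$ both sum to $1$, we get $u=\kappa$. Thus $\psi(t_\sigma t_\tau^*)=\phi(t_\sigma t_\tau^*)$ whenever $d(\sigma)=d(\tau)$.

When $d(\sigma)\ne d(\tau)$, rational independence gives $r\cdot(d(\sigma)-d(\tau))\neq0$, and (11) forces $\psi(t_\sigma t_\tau^*)=0$. Hence $\psi=\phi$, which proves (d). ∎

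## 4. Complements

Nothing in this section is needed for the theorem.

**Generality.** Steps 1–4 use only that $\kappa$ is a strictly positive probability vector satisfying (1), and that every $q_i\le1$. They need no irreducibility, and they apply equally when $J$ or $K$ is empty.

**The phase transition.** Take standard exponential variables $E_1,\dots,E_k$, independent of each other and of $Y$. For $\beta\ge1$, put
$$N_i(\beta)=\Big\lfloor\frac{E_i}{\beta r_i-\ln\rho_i}\Big\rfloor,$$
interpreted as $\infty$ when the denominator vanishes. Steps 1–4, with $\beta r$ in place of $r$, produce a KMS$_\beta$ state for $\alpha^r$ from $Y|_{N(\beta)}$. This path is finite for $\beta>1$. As $\beta\downarrow1$, it increases almost surely to the semi-infinite path $Y|_{N(1)}$. This gives a pathwise picture of the escape of mass described in [1, Remark 4.4].

**Weaker independence.** Part (i) below falls within the scope of Christensen's classification [5]. We give a direct proof, in the spirit of [3, Theorem 5.1]. Part (ii) contains [1, Proposition 6.1], which is the case $|K|=1$.

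**Proposition.** *In the setting of the theorem, suppose only that the numbers $r_i$, $i\in K$, are rationally independent. This is automatic when $|K|=1$, and hence when $k=2$. Then:*

*(i) $\phi$ is the only KMS$_1$ state for $\alpha^r$;*

*(ii) formula (5) remains true with $\Phi$ omitted.*

*Proof.* Write $a=t_\sigma t_\tau^*$ with $s(\sigma)=s(\tau)$, and put $g=d(\sigma)-d(\tau)$. The hypothesis says that $g_J=0$ and $r\cdot g=0$ together force $g=0$.

(i) Let $\psi$ be a KMS$_1$ state. Without using any independence, Step 5 shows that $\psi(a)=\phi(a)$ if $g=0$, and that $\psi(a)=0$ if $r\cdot g\ne0$. It remains to show that $\psi(a)=0$ if $g_J\ne0$.

For $n\in\mathbb Z^k$, let $Q_n=\sum_{\lambda\in\Lambda^{n\vee0}}t_\lambda t_\lambda^*$. These are gauge-invariant projections, with $Q_0=1$ and $\psi(Q_n)=\phi(Q_n)=q^{n\vee0}$. By (T5) and unique factorisation,
$$t_\lambda^*Q_n=\sum_{\eta\in s(\lambda)\Lambda^{(n-d(\lambda))\vee0}}t_\eta t_{\lambda\eta}^*=Q_{n-d(\lambda)}\,t_\lambda^*.$$
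This identity and its adjoint give $aQ_n=Q_{n+g}\,a$. So (4) gives $\psi(aQ_n)=\psi(aQ_{n+g})$. By the Cauchy–Schwarz inequality,
$$|\psi(a)|^2=|\psi(aQ_{lg})|^2\le q^{(lg)\vee0}\qquad\text{for all }l\in\mathbb Z.$$
If $g_j\ne0$ for some $j\in J$, the right side tends to $0$ as $lg_j\to+\infty$.

(ii) The bijection $y\mapsto\lambda y$ carries $Z(\eta)$ onto $Z(\lambda\eta)$, so by (2) it is a Borel isomorphism $Z(s(\lambda))\to Z(\lambda)$. For Borel $B\subseteq Z(s(\lambda))$ we have
$$\mu(\lambda B)=e^{-r\cdot d(\lambda)}\mu(B).$$
This holds for cylinders by (8), for their finite intersections by (2), and in general by the $\pi$–$\lambda$ theorem.

Now take $B=\{y\in\partial^K\Lambda\cap Z(s(\sigma)):\sigma y=\tau y\}$. It is Borel because the countably many cylinders separate points. The function $x\mapsto\langle\pi^K(a)\xi_x,\xi_x\rangle$ is the indicator of $\sigma B=\tau B$. By linearity and density, it suffices to show that this set is null when $g\ne0$.

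If $B$ is nonempty, then $g_J=0$, because $d(y)_J$ is finite for $y\in B$. Hence $r\cdot g\ne0$. But
$$e^{-r\cdot d(\sigma)}\mu(B)=\mu(\sigma B)=\mu(\tau B)=e^{-r\cdot d(\tau)}\mu(B),$$
so $\mu(B)=\mu(\sigma B)=0$. ∎
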